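\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\title{\bf Exact semiclassical potentials of fundamental and adjoint charges in the 3d Georgi--Glashow model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\centerline{\bf Abstract}
\vspace{3mm}
\noindent
The potential of two static charges in the weakly coupled (2+1)d Georgi--Glashow model is found at an arbitrary separation $R$. The calculation is done at the leading semiclassical order, with the full nonlinearity of the dual-photon action retained. For a quark and an anti-quark, the force is expressed through the unique solution of two integral equations of the thermodynamic-Bethe-ansatz type. These equations describe the whole crossover from the logarithmic to the linear potential. The linear law is approached as $R^{-1/2}{\rm e}^{-M_DR}$, where $M_D$ is the Debye mass, and the coefficient is obtained in closed form.\\
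Analogous equations are derived for the symmetric double string between two adjoint charges, such as W-bosons. In this case the potential contains a classical term $-\alpha/R$ with $\alpha=g^2/(2M_D)$. This coefficient exceeds the L\"uscher value $\pi/24$ by an exponentially large factor.

\section{Introduction; static charges in the (2+1)d Georgi--Glashow model}

In the (2+1)d Georgi--Glashow (GG) model, an adjoint Higgs field breaks SU(2) down to U(1), and the plasma of monopoles confines electric charges~\cite{pol}. Let the coupling be weak, $g^2\ll M_W$, and the Higgs boson heavy. The long-distance physics is then that of the dual photon,
$$
S=\int d^3x\left[\tfrac12(\partial_\mu\chi)^2+2\zeta\,(1-\cos g_m\chi)\right],\qquad g_m=\frac{4\pi}{g},\qquad M_D=g_m\sqrt{2\zeta},
$$
where $\zeta$ is the monopole fugacity. We put $\phi=g_m\chi$ and measure lengths in units of $M_D^{-1}$. The action acquires the overall factor $1/(g_m^2M_D)$, so that the loop expansion goes in the exponentially small parameter $M_D/g^2$. The confining string is the sine-Gordon kink, of tension $\sigma=8M_D/g_m^2=g^2M_D/(2\pi^2)$.

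A static charge $qg/2$ is a point around which $\phi$ winds by $2\pi q$. Thus $q=1$ for a quark and $q=2$ for a W-boson. Let us place two opposite charges at the points $x_\pm=\pm L/2$ of the plane $z=x+iy$, where $L=M_DR$. We write $\phi=q\vartheta+\eta$, with $\vartheta=\arg\frac{z-x_+}{z-x_-}$ and a single-valued $\eta$. Up to self-energies, the leading-order potential is $V_q(R)=E_q(L)/g_m^2$, where
\begin{equation}\label{E}
E_q(L)=2\pi q^2\ln L+\min_\eta\int d^2x\left[\tfrac12(\nabla\eta)^2+1-\cos(q\vartheta+\eta)\right].
\end{equation}
We minimize over the functions $\eta$ which are odd in $y$, i.e.\ over the flux distributions symmetric about the line joining the charges. For $q=1$ this will be shown to give the absolute minimum. For $q=2$ it is a restriction, which we adopt as a part of the definition of $V_2$.

The potential is logarithmic at $L\ll1$ and linear at $L\gg1$. Going beyond these limits, Antonov~\cite{ant} modelled the long quark--anti-quark string by a chain of W-bosons, and obtained a $1/R$-term which is $4\sqrt2$ times the L\"uscher term $-\pi/(24R)$~\cite{lus}. An analytic formula for all $R$ was given by Anber~\cite{anb}. It relies on a Gaussian approximation to the monopole plasma, and its asymptotic slope is $\pi^2\sigma/8$ instead of $\sigma$. The nonlinear problem with $q=1$ also describes pancake vortices in layered superconductors, where it has been treated numerically~\cite{gt}. Double strings have been studied numerically and in a model of repelling walls, in a related theory on $\mathbb R^3\times S^1$~\cite{aps,bpw}. More recently, Aharony, Barel, and Sheaffer~\cite{abs} quantized the infinite and the closed string of the present model. They set the open string aside, noting the difficulty of finding its classical solution. A potential derived from an effective world-sheet action can be found in Ref.~\cite{dqtz}.

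Here we determine $dE_q/dL$ without further approximations. The results are Eqs.~(\ref{tba1}), (\ref{F1}) for quarks and Eqs.~(\ref{tba2})--(\ref{bethe}) for adjoint charges. Our tool is the Lax pair of the elliptic sine-Gordon equation. It has been applied before to vortex configurations, including dipoles, by Borisov and collaborators~\cite{bor}, and to boundary-value problems in Refs.~\cite{pp}. The idea of closing relations between Jost functions into equations of the thermodynamic Bethe ansatz~\cite{zam} is borrowed from Refs.~\cite{odeim}. To our knowledge, the equations below and the potentials which follow from them are new. Such derivations depend on the location of the zeros of the Jost functions. In our case this will be proved from the properties of the minimizing field.

Section~2 sets up the linear problem and solves the case $q=1$. Section~3 treats $q=2$. In Section~4 we summarize the results and compare them with Ref.~\cite{ant}. Three technical points are proved in the Appendix.

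\section{The quark--anti-quark potential at all distances}

We keep $q=1,2$ general up to Eq.~(\ref{poisson}). In the half-plane $y>0$, a minimizer of~(\ref{E}) obeys $\nabla^2\phi=\sin\phi$. At $y=0$ it equals $q\pi$ on the segment $|x|<L/2$, and vanishes on the two outer rays. Let $\xi$ be the distance from the left charge, and denote the normal derivatives on its two sides by
$$
w(\xi)=\tfrac14\phi_y(x_--\xi,0),\qquad \hat w(\xi)=-\tfrac14\phi_y(x_-+\xi,0).
$$
A dot will stand for $d/d\xi$. The following properties are established in part~A of the Appendix.
\begin{itemize}
\item[(i)] $\phi$ is even in $x$ and decays exponentially together with its derivatives. The gradient of $\eta$ is bounded, so both $w$ and $\hat w$ equal $q/(4\xi)+{\cal O}(1)$ at $\xi\to0$.
\item[(ii)] $w>0$ and $\dot w\le0$.
\item[(iii)] If $q=2$, then $\hat w\ge w$ for $0<\xi<L$.
\item[(iv)] $E_q$ is the integral over $L$ of the force
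$F_q=2\int_0^\infty dy\left[\tfrac12\phi_y^2+1-\cos\phi\right]_{x=0}$. Hence $V_q'=\sigma F_q/8$.
\end{itemize}

Let $\tau_i$ be the Pauli matrices, and put $k=\frac12\cosh\theta$, $p=\frac12\sinh\theta$, $c=\cos\frac\phi2$, $s=\sin\frac\phi2$. The field equation is the compatibility condition of the system
\begin{equation}\label{lax}
\partial_x\Psi=\left(\tfrac14\phi_y\tau_3+kc\,\tau_1+ps\,\tau_2\right)\Psi,\qquad
\partial_y\Psi=\left(-\tfrac14\phi_x\tau_3+ipc\,\tau_1+iks\,\tau_2\right)\Psi .
\end{equation}
We take the Jost solution with $\Psi\simeq{\rm e}^{kx+ipy}(1,1)^T$ at $x\to-\infty$. It is constructed from the Volterra equation along horizontal lines. Owing to the exponential decay of $\phi$, it is analytic in a neighborhood of the strip $|\im\theta|\le\pi/2$, where $\re k\ge0$. The Volterra kernel tends to zero at $y\to\infty$, so the same asymptotic form holds in that limit.

Denote by $\psi(\theta)$ the value of $\Psi$ at the origin. Complex conjugation of~(\ref{lax}) gives $\overline{\psi(\theta)}=\psi(-\bar\theta)$. Two more relations come from the line $x=0$, where $\phi_x=0$. For real $\theta$, the matrix in the second equation~(\ref{lax}) is anti-Hermitian there, whence $|\psi_1|^2+|\psi_2|^2=2$. On the upper edge of the strip, $\theta=t+i\pi/2$, that equation becomes
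\begin{equation}\label{vert}
\partial_y\Psi=-\tfrac12\left(c\cosh t\;\tau_1+s\sinh t\;\tau_2\right)\Psi .
\end{equation}
It is invariant under $\Psi\to\tau_1\bar\Psi$, and its decaying solution is fixed by the asymptotics. Hence $\Psi_1=\bar\Psi_2$ at $x=0$.

Let us now introduce
$$
f(\theta)=\tfrac12\left(i^{q}\psi_1^2+i^{-q}\psi_2^2\right),\qquad a(t)=f(t+i\pi/2),\qquad \Pi=i^{-q}\,\bar\Psi_1\Psi_2 .
$$
The above relations imply $f(-\bar\theta)=(-1)^q\overline{f(\theta)}$ and
\begin{equation}\label{ab}
|f|^2=1-b^2,\quad b\equiv-\im\Pi\quad(\theta\ \mbox{real});\qquad\quad a=\re\Pi\quad(\mbox{upper edge}).
\end{equation}
Here $\Pi$ is taken at the origin, but it may be taken at any point of the segment. Indeed, on the segment $\partial_x\Pi$ equals $p|\Psi_1|^2+\bar p|\Psi_2|^2$ for $q=1$, and $k|\Psi_1|^2+\bar k|\Psi_2|^2$ for $q=2$. These expressions are real for real $\theta$ and imaginary on the upper edge.

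Since $a(t)$ is real, it extends by reflection to the strip $|\im t|\le\pi/2$. On the edges of that strip $|a|\le1$ by~(\ref{ab}), and inside it $a$ grows at most exponentially (Appendix, part~B). By the Phragm\'en--Lindel\"of theorem, $|a|\le1$ throughout. The force is encoded in the asymptotics (Appendix, part~C)
\begin{equation}\label{trace}
\ln a(t)=-\tfrac14F_q\,{\rm e}^{-t}+{\cal O}({\rm e}^{-2t}),\qquad t\to+\infty .
\end{equation}

On the left ray we write $\Psi={\rm e}^{-kL/2}(v,u)^T$, so that
\begin{equation}\label{ray}
\dot u=wu-kv,\qquad \dot v=-wv-ku,\qquad u,v\simeq{\rm e}^{-k\xi}\quad(\xi\to\infty).
\end{equation}
The derivative of $u\bar v$ equals $-k|v|^2-\bar k|u|^2$. Therefore ${\rm e}^{2\xi\re k}\re(u\bar v)$ does not increase with $\xi$, and
\begin{equation}\label{pos}
\re(u\bar v)\ge{\rm e}^{-2\xi\re k},\qquad\mbox{with equality if }\re k=0 .
\end{equation}
To pass the charge, put $z-x_-=r{\rm e}^{i\gamma}$. Then $\phi=q(\pi-\gamma)+{\cal O}(r)$. In terms of $\tilde\Psi=r^{q\tau_3/4}\Psi$, the diagonal part of the connection~(\ref{lax}) is bounded, and its off-diagonal entries are
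\begin{equation}\label{off}
\omega_{12}=\frac{r^{q/2}}4\left({\rm e}^{\theta-\frac{i\phi}2}dz+{\rm e}^{-\theta+\frac{i\phi}2}d\bar z\right),\qquad
\omega_{21}=\frac{r^{-q/2}}4\left({\rm e}^{\theta+\frac{i\phi}2}dz+{\rm e}^{-\theta-\frac{i\phi}2}d\bar z\right).
\end{equation}

Finally, we shall need the Poisson formula for the strip $|\im\theta|\le\pi/2$. Let $h$ be harmonic inside it, continuous up to the edges, bounded from below, and such that $h(\bar\theta)=h(\theta)$. If $h=o({\rm e}^{|\theta|})$ on the real axis, then for real $\theta$
\begin{equation}\label{poisson}
h(\theta)=\int_{-\infty}^{\infty}dt\,K(\theta-t)\,h(t+i\pi/2),\qquad K(\theta)=\frac1{\pi\cosh\theta}.
\end{equation}
This is the Herglotz representation in the variable ${\rm e}^\theta$, the growth condition excluding point masses at $0$ and $\infty$. Convolutions with $K$ will be denoted by $K*$.

\medskip
Let now $q=1$. The singularity in~(\ref{off}) is integrable, so $\tilde\Psi$ is continuous at the charge. Its value there is ${\rm e}^{-kL/2}(Q,P)^T$, where $P=\lim\xi^{-1/4}u$ and $Q=\lim\xi^{1/4}v$ are analytic in $k$ and positive for $k>0$. Equations~(\ref{ab}) and~(\ref{pos}) give
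$$
b={\rm e}^{-kL}PQ\quad(\theta\ \mbox{real}),\qquad\quad P\bar Q=1+ia\quad(\mbox{upper edge}).
$$
By~(\ref{pos}), $|PQ|\ge1$ in the whole strip, and $PQ$ grows at most as a power of $k$. We may thus apply~(\ref{poisson}) to $\ln|PQ|$, which yields
\begin{equation}\label{b1}
\ln b^2=-L\cosh\theta+K*\ln(1+a^2).
\end{equation}

To obtain a second equation, we have to find the zeros of $f$ in $0\le\im\theta\le\pi/2$. By symmetry, it suffices to consider the closure of the half-strip
$$
{\cal S}=\{\re\theta>0,\ 0<\im\theta<\pi/2\}.
$$
Let us show that $\re f\ge0$ on its three sides. On the imaginary axis $\psi$ is real, so that $\re f=0$.

For $\theta>0$, the pair $(\Psi_1,-i\Psi_2)$ obeys on the segment a real system whose off-diagonal coefficients both equal $p>0$. Its transfer matrix from the charge to the origin therefore has positive entries $A,B,C,D$. We get $\psi={\rm e}^{-kL/2}(AQ-iBP,\ DP+iCQ)^T$, and
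$$
\re f={\rm e}^{-kL}(AB+CD)PQ>0 .
$$

On the upper side, $k=i\nu$ with $\nu>0$, and we use the monotonicity of $w$.\footnote{Monotonicity of a potential was used to locate Zakharov--Shabat eigenvalues by Klaus and Shaw~\cite{ks}.} Put
$$
J=\im(u\bar v),\qquad n=|u|^2+|v|^2,\qquad H=2wJ-\nu(n-2).
$$
By~(\ref{pos}), $n\ge2$. Equations~(\ref{ray}) give $\dot J=\nu(|u|^2-|v|^2)$ and $\dot n=2w(|u|^2-|v|^2)$. Hence
$$
\dot H=2\dot wJ,\qquad \frac{d}{d\xi}\,\frac Hw=\nu(n-2)\frac{\dot w}{w^2}\le0 .
$$
Both $H$ and $J$ vanish at infinity. The first relation and (ii) then give $|H(\xi)|\le2w(\xi)\sup_{\xi'>\xi}|J(\xi')|$, so that $H/w\to0$. The second relation now implies $H\ge0$, and therefore $J\ge0$. In particular, $a=J(0)\ge0$.

Since $f$ is bounded, the maximum principle yields $\re f>0$ in ${\cal S}$. A zero on the upper side would be a minimum of $a$, and hence a multiple zero. This is incompatible with $\re f>0$ in the adjacent half-disc. At the corner $\theta=i\pi/2$ there is a zero of odd order, because $a(t)$ is odd. Positivity of $\re f$ in the adjacent quarter-disc forces this zero to be simple. Along the imaginary side, $\im f$ is strictly monotonic, by the Hopf lemma and the Cauchy--Riemann equations, so there are no further zeros.

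Thus the only zero of $a(t)$ in $|\im t|\le\pi/2$ is the simple one at $t=0$. The function $\tanh(t/2)$ has the same zero, and has unit modulus on the edges. We apply~(\ref{poisson}) to $-\ln|a/\tanh(t/2)|$, whose growth condition follows from~(\ref{trace}). Together with~(\ref{b1}), this gives a closed system for $a$ and $Y\equiv b^2<1$:
\begin{equation}\label{tba1}
\boxed{\ \ln Y=-M_DR\cosh\theta+K*\ln(1+a^2),\qquad a=\tanh\frac\theta2\,\exp\left[\tfrac12K*\ln(1-Y)\right].\ }
\end{equation}
Expanding the second equation at a large argument and comparing with~(\ref{trace}), we find the force:
\begin{equation}\label{F1}
\boxed{\ V_1'(R)=\sigma\left[1-\int_{-\infty}^{\infty}\frac{d\theta}{2\pi}\cosh\theta\,\ln\bigl(1-Y(\theta)\bigr)\right].\ }
\end{equation}

The system~(\ref{tba1}) has exactly one continuous solution with $0<Y<1$. Existence has just been shown. Any such solution has $|a|<1$ and $Y<2{\rm e}^{-L\cosh\theta}$, so the integrals below converge. Let $\Delta$ denote the difference between two solutions. Then $\Delta\ln Y=K*\Delta\ln(1+a^2)$ and $\Delta\ln a^2=K*\Delta\ln(1-Y)$. Since $K$ is even,
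$$
\int d\theta\;\Delta\ln Y\;\Delta\ln(1-Y)=\int d\theta\;\Delta\ln a^2\;\Delta\ln(1+a^2).
$$
The left integrand is non-positive and the right one is non-negative. Both must vanish, and the two solutions coincide.

At large $L$, the bound on $Y$ gives $a=\tanh(\theta/2)[1+{\cal O}({\rm e}^{-L})]$. Hence $Y=Y_0(\theta)\,{\rm e}^{-L\cosh\theta}[1+{\cal O}({\rm e}^{-L})]$, where $\ln Y_0=K*\ln[1+\tanh^2(\theta/2)]$. The substitution $\cos\varphi=1/\cosh\theta$ yields
$$
\ln Y_0(0)=\frac1\pi\int_{-\pi/2}^{\pi/2}d\varphi\,\ln\frac2{1+\cos\varphi}=\ln4-\frac{4G}\pi ,
$$
where $G$ is Catalan's constant. Evaluating~(\ref{F1}) by the Laplace method and integrating over $R$, we obtain
\begin{equation}\label{V1}
V_1(R)=\sigma R+{\rm const}-\frac{4\,{\rm e}^{-4G/\pi}\,\sigma}{M_D}\,\frac{{\rm e}^{-M_DR}}{\sqrt{2\pi M_DR}}\left[1+{\cal O}\!\left(\frac1{M_DR}\right)\right].
\end{equation}

The opposite limit provides a check, which is not a part of the proof. At $L\to0$ and $1\ll|\theta|\ll\ln(1/L)$, one expects the solution to approach the constant one, $Y=1+a^2$, $a^2=1-Y$, i.e.\ $Y=1$, $a=0$. The usual dilogarithm calculation~\cite{zam} then gives
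$$
-\frac L2\int d\theta\cosh\theta\,\ln(1-Y)\ \to\ \int_0^1\frac{dX}X\left[\ln(1+X)-\ln(1-X)\right]=\frac{\pi^2}4 .
$$
Equation~(\ref{F1}) becomes $V_1'=\pi\sigma/(4L)=g^2/(8\pi R)$, which is precisely the Coulomb force between the charges $\pm g/2$.

\section{Adjoint charges: the potential of a ${\rm W}^+{\rm W}^-$-pair}

For $q=2$, the entry $\omega_{21}$ in~(\ref{off}) has a $1/r$-singularity. Near the charge, $\tilde\Psi_2$ grows logarithmically, while $\tilde\Psi_1={\rm e}^{-kL/2}Q+{\cal O}(r)$, where now $Q=\lim\xi^{1/2}v$. The function $Q$ has no zeros at $\re k\ge0$, since $Q=0$ would imply $u\bar v\to0$, contrary to~(\ref{pos}). For $k\ge0$, the quantities $u$, $v$, and $Q$ are positive.

On a small semicircle, $\omega_{21}=[-ip+{\cal O}(r)]\,d\gamma$. On passing from the ray ($\gamma=\pi$) to the segment ($\gamma=0$), we therefore have
\begin{equation}\label{jump}
\tilde\Psi_1\to\tilde\Psi_1+{\cal O}(r),\qquad \tilde\Psi_2\to\tilde\Psi_2+i\pi p\,\tilde\Psi_1+{\cal O}(r\ln r).
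\end{equation}
Accordingly, $\Pi$ changes by $-i\pi p|\tilde\Psi_1|^2$. On the ray, $\Pi$ is real for real $\theta$, and $\re\Pi=-1$ on the upper edge. Equations~(\ref{ab}) become
\begin{equation}\label{ab2}
b=\pi p\,{\rm e}^{-kL}Q^2\quad(\theta\ \mbox{real}),\qquad\quad 1+a=\frac\pi2\cosh t\;|Q|^2\quad(\mbox{upper edge}).
\end{equation}
Formula~(\ref{poisson}) applies to $\ln|Q|$ (Appendix, part~B), with the result
\begin{equation}\label{Q}
\ln Q^2=K*\ell,\qquad \ell(t)=\ln\frac{2[1+a(t)]}{\pi\cosh t}.
\end{equation}

Let us again locate the zeros of $f$. This function is now real on both the upper and the imaginary sides of ${\cal S}$. We claim that $\im f<0$ at $\theta>0$. For such $\theta$, the equations on the segment are real and have the form~(\ref{ray}) with $w$ replaced by $\hat w$. By~(\ref{jump}), we have there
$$
\Psi={\rm e}^{-kL/2}\left[(\hat v,\hat u)^T+i\pi pQ\,(-e_1,e_2)^T\right].
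$$
Here $(\hat u,\hat v)$ is the real solution which matches $(u,v)$ at $\xi\to0$, while $e_2\simeq\xi^{1/2}$ and $e_1\simeq k\xi^{3/2}/2$. Since $\hat w(L-\xi)=\hat w(\xi)$, the combination
$$
{\cal W}=\hat u(\xi)\,e_2(L-\xi)-\hat v(\xi)\,e_1(L-\xi)
$$
is a Wronskian and does not depend on $\xi$. Setting $\xi=L/2$, we see that $\im f=-\pi pQ\,{\rm e}^{-kL}\,{\cal W}$.

To find the sign of ${\cal W}$, consider $\Omega=v\hat u-u\hat v$. It vanishes at $\xi=0$ and obeys
$$
\dot\Omega=(\hat w-w)(2v\hat u-\Omega).
$$
The coefficient $\hat w-w$ is bounded near $\xi=0$ by (i), and non-negative by (iii). Hence $\Omega\ge0$ as long as $\hat u$, which is positive at small $\xi$, stays positive. At a first zero of $\hat u$ we would have $\hat v>0$, i.e.\ $\Omega<0$, which is impossible. Thus $\hat u>0$ and $\hat v\le(v/u)\hat u$ on the whole segment. As $e_1/e_2\to+0$ at the charge, taking $\xi$ close to $L$ gives ${\cal W}>0$. This proves the claim.

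The maximum principle now yields $\im f<0$ in ${\cal S}$, and the Hopf lemma gives $a'(t)>0$ for $t>0$. On the imaginary side $\psi$ is real, so $f=-\frac12(\psi_1^2+\psi_2^2)<0$. In particular $a(0)<0$, whereas $a(\infty)=1$. Consequently, the even function $a(t)$ has exactly two zeros $t=\pm\kappa$ in the strip $|\im t|\le\pi/2$, and they are real and simple.

We divide $a$ by the corresponding hyperbolic tangents and apply~(\ref{poisson}) as before. In Eqs.~(\ref{ab2}), (\ref{Q}) we use the identity $K*\ln\cosh\theta=\ln(1+\cosh\theta)$, which is~(\ref{poisson}) for $h=\ln|1+\cosh\theta|$. The equations for $a$ and $Y=b^2$ read
\begin{equation}\label{tba2}
\boxed{\begin{aligned}
Y&=\tanh^2\frac\theta2\;\exp\left[-M_DR\cosh\theta+2K*\ln(1+a)\right],\\
a&=\tanh\frac{\theta-\kappa}2\,\tanh\frac{\theta+\kappa}2\;\exp\left[\tfrac12K*\ln(1-Y)\right].
\end{aligned}}
\end{equation}
Comparison with~(\ref{trace}) gives the force:
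\begin{equation}\label{F2}
\boxed{\ V_2'(R)=\sigma\left[2\cosh\kappa-\int_{-\infty}^{\infty}\frac{d\theta}{2\pi}\cosh\theta\,\ln\bigl(1-Y(\theta)\bigr)\right].\ }
\end{equation}
The position of the zero obeys the quantization condition
\begin{equation}\label{bethe}
\boxed{\ M_DR\,\sinh\kappa+\frac2\pi\,{\rm p.v.}\!\int_{-\infty}^{\infty}\frac{dt}{\sinh(t-\kappa)}\,\ln\frac{\cosh t}{1+a(t)}=\pi .\ }
\end{equation}

To derive it, consider on the upper edge the phase $\delta(t)=\frac L4\sinh t-\arg Q$, with $\delta(0)=0$. Continuing~(\ref{Q}) to the edge, we have
$$
2\arg Q=\int_0^\infty\frac{dt'}{\pi\sinh t'}\left[\ell(t+t')-\ell(t-t')\right].
$$
The left-hand side of~(\ref{bethe}) is therefore $4\delta(\kappa)$. Its value is fixed by three observations.

Firstly, the relation $f(\theta)f(-\theta)=1-b^2$ extends analytically to the upper edge, where $b=i(1+a){\rm e}^{-2i\delta}$ by~(\ref{ab2}). At $t=\kappa$ it gives ${\rm e}^{4i\delta}=-1$.

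Secondly, $1+a$ is an analytic function of $\cosh t$ which maps the right half-plane into itself. By the Schwarz--Pick lemma, $(1+a)/\cosh t$ does not increase with $|t|$ for real $t$. Hence $\arg Q\le0$ at $t>0$, and $4\delta(\kappa)\ge L\sinh\kappa>0$.

Thirdly, let $0\le t<\kappa$. On the segment, $\re(\bar\Psi_1\Psi_2)=-a>0$. Thus $\arg\Psi_1$ is continuous in $x$ and $t$, and it vanishes at $t=0$. This phase equals $-\delta$ at the charge and does not increase along the segment, because $\partial_x\arg\Psi_1=a\sinh t/(2|\Psi_1|^2)$. At the origin it exceeds $-\pi/4$, because $\re\psi_1^2=-a>0$. Hence $4\delta(\kappa)\le\pi$. Together, the three observations give $4\delta(\kappa)=\pi$, which is Eq.~(\ref{bethe}).

Let us now take $L$ large. We have seen that $\sinh\kappa\le\pi/L$, and $|a|\le1$ implies $Y\le4{\rm e}^{-L\cosh\theta}$. Hence, up to ${\cal O}({\rm e}^{-L})$ in the function and in its derivative,
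$$
\ln\frac{\cosh t}{1+a(t)}=\ln\cosh\frac{t-\kappa}2+\ln\cosh\frac{t+\kappa}2 .
$$
The first term drops out of~(\ref{bethe}) by parity. The second one is integrated by means of
$$
\frac{d}{d\lambda}\,{\rm p.v.}\!\int\frac{dt}{\sinh t}\,\ln\cosh\frac{t+\lambda}2=\frac12\int\frac{dt}{\cosh t+\cosh\lambda}=\frac\lambda{\sinh\lambda}.
$$
We arrive at a parametric representation of the force, valid to all orders in $1/R$:
\begin{equation}\label{param}
V_2'=2\sigma\cosh\kappa+{\cal O}(\sigma{\rm e}^{-L}),\qquad
L\sinh\kappa+\frac2\pi\int_0^{2\kappa}\frac{\lambda\,d\lambda}{\sinh\lambda}=\pi+{\cal O}({\rm e}^{-L}).
\end{equation}
In particular, $\kappa=\pi/(L+4/\pi)+{\cal O}(L^{-3})$, and
\begin{equation}\label{V2}
V_2(R)=2\sigma R+{\rm const}-\frac\alpha R\left[1-\frac4{\pi M_DR}+{\cal O}\!\left(\frac1{M_D^2R^2}\right)\right],\qquad
\alpha=\frac{\pi^2\sigma}{M_D^2}=\frac{g^2}{2M_D}.
\end{equation}
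The adjoint string can break into W-bosons only at $R\gtrsim M_W/\sigma$. Equation~(\ref{V2}) thus applies in the parametrically wide range $1\ll M_DR\ll M_W/g^2$.

The value of $\alpha$ can be checked heuristically in the picture of two repelling strings~\cite{aps,bpw}. Two kinks at a large, slowly varying distance $d(x)$ have the energy $16+2d'^2+32{\rm e}^{-d}$ per unit length. The extremal is ${\rm e}^{d/2}=(2/\kappa)\cos\kappa x$, and it transmits the force $16+32{\rm e}^{-d}-2d'^2=16+8\kappa^2$. The strings meet at the charges if $\kappa\simeq\pi/L$. This gives $F_2\simeq16+8\pi^2/L^2$, in agreement with~(\ref{V2}).

\section{Conclusions}

At the leading order in $M_D/g^2$, the force between a quark and an anti-quark in the GG model is given at every $M_DR$ by Eqs.~(\ref{tba1}) and~(\ref{F1}). At this order the potential has no power corrections to the linear law, as Eq.~(\ref{V1}) shows. Its $1/R$-term is therefore a loop effect, for which the effective theory of a long string predicts $-\pi/(24R)$~\cite{lus}.

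The enhancement of that term by $4\sqrt2$, found in Ref.~\cite{ant}, refers to a chain with $N\gg1$ W-bosons at the spacing $l=2M_W/\sigma$. The energy $\sigma R+NM_W$ of such a chain is lowest at $N=0$, so the chain is not the ground state.\footnote{The numerical factor can be traced as follows. The chain has the frequencies $\omega_j=\frac{2v_s}l\sin\frac{\pi j}{2(N+1)}$ with $v_s=\sqrt{\sigma l/M_W}$, and $\frac12\sum\omega_j$ contains $-\pi v_s/(24R)$. The sum used in Ref.~\cite{ant} equals $2\sum\omega_j$, and the chosen $l$ corresponds to the superluminal velocity $v_s=\sqrt2$.} An enhanced $1/R$-term does occur in the potential between the W-bosons themselves, which was taken there to be of the Nambu--Goto form. According to Eq.~(\ref{V2}), this term is classical, and it exceeds the L\"uscher term by the exponentially large factor $12g^2/(\pi M_D)$. All further classical power corrections follow from Eq.~(\ref{param}).

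Some questions have been left open. For $q=2$ we have worked with reflection-symmetric fields, and have not proved that asymmetric ones cannot have a lower energy. We have shown that every symmetric minimizer yields a solution of Eqs.~(\ref{tba2}), (\ref{bethe}), but not that this system has only one solution. Equations~(\ref{param}) and~(\ref{V2}) do not depend on such uniqueness. Loop corrections at finite $M_DR$, and the finite-temperature problem of Ref.~\cite{ant}, have not been considered.

\section*{Appendix}

\noindent{\it A. Properties of the minimizer.}
The functional~(\ref{E}) controls the Dirichlet norm of $\eta$ and is weakly lower semicontinuous. Its minimum over the functions vanishing at $y=0$ is therefore attained. Truncation of $\phi$ to $[0,q\pi]$ lowers the energy, and the strong maximum principle gives $0<\phi<q\pi$ at $y>0$. Since $\nabla^2\eta=\sin\phi$ is bounded, $\nabla\eta$ is bounded and continuous. Away from the charges, every minimizer is real-analytic. Hence two minimizers which agree on an open set coincide.

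Finiteness of the energy, the gradient bound, and the boundary condition imply $\phi\to0$ at infinity. There $\nabla^2\phi\ge\phi/2$, so the decay is exponential, and elliptic estimates extend it to the derivatives. Reflecting in $x=0$ the half of the configuration which has the lower energy, we get another minimizer, which must coincide with $\phi$. This proves (i).

The inequality $w>0$ is the Hopf lemma. Next, fix $x_0>L/2$ and put $\phi^*(x,y)=\phi(2x_0-x,y)$. Replace $\phi$ by $\max(\phi,\phi^*)$ at $x<x_0$, and by $\min(\phi,\phi^*)$ at $x>x_0$. This operation, known as polarization~\cite{sym}, preserves the energy and the boundary values. It does not change $\phi$ near the charges, where $\phi^*={\cal O}(y)$ and $\phi\ge{\rm const}\cdot y/r$. The new function is thus a minimizer, and it equals $\phi$. Hence $\phi\le\phi^*$ at $x>x_0$, and $\phi_x(x_0,y)\le0$. Dividing by $y$ and letting $y\to0$, we obtain (ii).

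For $q=2$, put $\phi^*(x,y)=2\pi-\phi(L-x,y)$. This function minimizes the energy for its own boundary values, which are not smaller than those of $\phi$. Near $x_+$, the two functions have the same singular part $2\arg(z-x_+)$. Near the other two singular points, and at infinity, $\phi\le\phi^*$. Therefore $\min(\phi,\phi^*)$ and $\max(\phi,\phi^*)$ are admissible competitors for $\phi$ and $\phi^*$, respectively. The sum of their energy densities is that of $\phi$ and $\phi^*$, so both are minimizers. It follows that $\phi\le\phi^*$ everywhere. Both functions equal $2\pi$ on the segment, and the comparison of their normal derivatives gives (iii).

Let us insert at $x=0$ a strip of width $\epsilon$ filled with the field $\phi(0,y)$, or remove a central strip if $\epsilon<0$. This shows that $E_q(L+\epsilon)\le E_q(L)+F_q\epsilon+{\cal O}(\epsilon^2)$ for both signs of $\epsilon$. Thus $E_q'=F_q$ wherever the derivative exists. After a rescaling of the coordinates by $L$, the minimum in~(\ref{E}) is a minimum of linear functions of $L^2$. It is therefore concave in $L^2$ and locally Lipschitz, which completes the proof of (iv).

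Finally, let $q=1$ and let $\eta$ have no symmetry. In the bipolar coordinates $\rho+i\vartheta=\ln\frac{z-x_+}{z-x_-}$, the integral in~(\ref{E}) reads
$$
\int d\rho\left\{\int_{-\pi}^{\pi}d\vartheta\left[\frac{\phi_\rho^2+\phi_\vartheta^2}2+\frac{L^2(1-\cos\phi)}{4(\cosh\rho-\cos\vartheta)^2}\right]-\pi\right\}.
$$
It does not change if $\phi$ is replaced by its distance to $2\pi\mathbb Z$. Because of the winding, this distance takes both values $0$ and $\pi$ on almost every circle $\rho={\rm const}$. Rearrange it on each circle into an even function increasing with $|\vartheta|$. The gradient term does not grow, by the P\'olya--Szeg\H o inequality for circular symmetrization~\cite{sym}. The potential term does not grow either, by the Hardy--Littlewood inequality, since its weight decreases with $|\vartheta|$. Multiplying the result by ${\rm sign}\,\vartheta$, we get an admissible field which is odd in $y$. The odd fields thus contain an absolute minimizer.

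\medskip
\noindent{\it B. Growth at large $|k|$.}
Integrate~(\ref{lax}) along $y=0$ from $x=-\infty$ to the origin, bypassing the charge along a semicircle of radius $1/|k|$. On the straight parts, $\partial_x\ln|\Psi|\le\frac14|\phi_y|+\re k$, since $|\re p|\le\re k$ in the strip. On the semicircle the connection is ${\cal O}(|k|)$, so the transport along it is bounded. By (i), we get $\psi={\cal O}(|k|^{q/2})$, and $u,v={\cal O}(|k|^{q/4})$ at $\xi=1/|k|$. In the variable $\xi'=|k|\xi\in(0,1)$, the coefficients of~(\ref{ray}) are $k/|k|$ and $q/(4\xi')+{\cal O}(1)$. Hence $Q$, and also $P$ for $q=1$, are bounded by a power of $|k|$.

For $q=2$ we also need a lower bound at real $k$. The function $v\exp\int^\xi w$ decreases with $\xi$, and $uv\ge{\rm e}^{-2}$ at $\xi=1/k$. Therefore $Q\ge{\rm const}\cdot k^{-1/2}v(1/k)\ge{\rm const}/k$. For a large enough $N$, Eq.~(\ref{poisson}) then applies to $N\ln|1+\cosh\theta|-\ln|Q|$. It applies to $\ln|1+\cosh\theta|$ as well, and so it holds for $\ln|Q|$.

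\medskip
\noindent{\it C. Derivation of Eq.~(\ref{trace}).}
Put $\mu{\rm e}^{i\beta}=\frac12(c\cosh t+is\sinh t)$, where $\beta=0$ at $y=\infty$ and $\beta=q\pi/2$ at $y=0$. Equation~(\ref{vert}) reads $\partial_y\Psi_2=-\mu{\rm e}^{i\beta}\bar\Psi_2$. Substituting $\Psi_2={\rm e}^{i\beta/2}X(1-im)$ with real $X$ and $m$, we find
$$
\partial_ym=2\mu m+\tfrac12\beta_y(1+m^2),\qquad \partial_y\ln X=-\mu-\tfrac12\beta_ym,\qquad a=X^2(1-m^2)\big|_{y=0}.
$$
At $y\to\infty$, one has $m\to0$ and $X\simeq{\rm e}^{-(y/2)\cosh t}$. At large $t$,
$$
\mu=\tfrac12\cosh t-\tfrac12s^2{\rm e}^{-t}+{\cal O}({\rm e}^{-3t}),\qquad \beta=\tfrac12\phi+{\cal O}({\rm e}^{-2t}).
$$
We integrate the equation for $m$ from $y=\infty$, which is its stable direction. One integration by parts gives $m=-\beta_y/(4\mu)+{\cal O}({\rm e}^{-2t})$. All these remainders decay exponentially in $y$. Therefore
$$
\ln a=2\int_0^\infty dy\left(\mu-\tfrac12\cosh t+\tfrac12\beta_ym\right)+{\cal O}({\rm e}^{-2t})
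=-{\rm e}^{-t}\int_0^\infty dy\left(s^2+\tfrac14\phi_y^2\right)+{\cal O}({\rm e}^{-2t}).
$$
Since $2s^2=1-\cos\phi$, the last integral equals $F_q/4$, which proves Eq.~(\ref{trace}).

\begin{thebibliography}{99}
\bibitem{pol} A.~M.~Polyakov, Nucl.\ Phys.\ B {\bf 120} (1977) 429.
\bibitem{ant} D.~Antonov, {\it Influence of matter fields on the (de-)confining properties of the 3d Georgi--Glashow model}, preprint HU-EP-05/20 (2005).
\bibitem{lus} M.~L\"uscher, K.~Symanzik, and P.~Weisz, Nucl.\ Phys.\ B {\bf 173} (1980) 365; M.~L\"uscher, Nucl.\ Phys.\ B {\bf 180} (1981) 317.
\bibitem{anb} M.~M.~Anber, {\it The abelian confinement mechanism revisited: new aspects of the Georgi-Glashow model}, arXiv:1308.0027.
\bibitem{gt} Y.~Y.~Goldschmidt and S.~Tyagi, arXiv:cond-mat/0410645.
\bibitem{aps} M.~M.~Anber, E.~Poppitz, and T.~Sulejmanpa\v si\'c, Phys.\ Rev.\ D {\bf 92} (2015) 021701.
\bibitem{bpw} M.~W.~Bub, E.~Poppitz, and S.~S.~Y.~Wong, {\it Confinement on $\mathbb R^3\times\mathbb S^1$ and double-string collapse}, arXiv:2010.04330.
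\bibitem{abs} O.~Aharony, N.~Barel, and T.~Sheaffer, {\it Effective strings in QED$_3$}, arXiv:2412.01313.
\bibitem{dqtz} M.~C.~Diamantini, F.~Quevedo, C.~A.~Trugenberger, and L.~Zapata, arXiv:2605.13791.
\bibitem{bor} A.~B.~Borisov and S.~N.~Ionov, Physica D {\bf 99} (1996) 18; A.~B.~Borisov, Theor.\ Math.\ Phys.\ {\bf 124} (2000) 1094.
\bibitem{pp} B.~Pelloni and D.~A.~Pinotsis, Nonlinearity {\bf 23} (2010) 77; A.~S.~Fokas, J.~Lenells, and B.~Pelloni, J.\ Nonlinear Sci.\ {\bf 23} (2013) 241.
\bibitem{zam} Al.~B.~Zamolodchikov, Nucl.\ Phys.\ B {\bf 342} (1990) 695.
\bibitem{odeim} P.~Dorey and R.~Tateo, J.\ Phys.\ A {\bf 32} (1999) L419; D.~Gaiotto, G.~W.~Moore, and A.~Neitzke, Adv.\ Math.\ {\bf 234} (2013) 239; L.~F.~Alday, J.~Maldacena, A.~Sever, and P.~Vieira, J.\ Phys.\ A {\bf 43} (2010) 485401; S.~L.~Lukyanov and A.~B.~Zamolodchikov, JHEP {\bf 07} (2010) 008.
\bibitem{ks} M.~Klaus and J.~K.~Shaw, Phys.\ Rev.\ E {\bf 65} (2002) 036607.
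\bibitem{sym} A.~Baernstein II, {\it Symmetrization in Analysis} (Cambridge University Press, 2019).
\end{thebibliography}

\end{document}
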